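\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem,mathtools}
\usepackage[british]{babel}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\FK}{\mathrm{FK}}
\newcommand*{\Kp}{\overline{\mathrm{K}}_p}
\newcommand*{\NT}{\mathcal{NT}}
\newcommand*{\kk}{\mathfrak{KK}}
\newcommand*{\Boot}{\mathcal{B}}
\newcommand*{\RS}{\mathcal{N}}
\newcommand*{\Cuntz}{\mathcal{O}}
\newcommand*{\Open}{\mathbb{O}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\N}{\mathbb{N}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\cl}[1]{\overline{#1}}
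\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\Ainf}{\textup{(A$^\infty$)}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title[UCT for $C^*$-algebras over arbitrary spaces]{Universal coefficient theorems for $C^*$-algebras\\ over arbitrary topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all $T_0$-spaces, finite or not, over which filtrated $\K$-theory satisfies a universal coefficient theorem. We also find all primitive ideal spaces over which it classifies the stable, separable, nuclear, $\Cuntz_\infty$-absorbing $C^*$-algebras whose ideals lie in the bootstrap class.
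\end{abstract}
\maketitle

\section{Introduction}

For a separable $C^*$-algebra $A$ in the bootstrap class~$\RS$, Rosenberg and Schochet~\cite{RS} express $\KK_*(A,B)$ through the $\K$-theory of $A$ and~$B$. Combined with the Kirchberg--Phillips theorem, this classifies the stable, nuclear, purely infinite, simple algebras in~$\RS$ by their $\K$-groups.

The analytic half of this argument survives without simplicity. Call a separable, nuclear, $\Cuntz_\infty$-absorbing $C^*$-algebra with a fixed homeomorphism from its primitive ideal space onto~$X$ a \emph{Kirchberg $X$-algebra}. By a theorem of Kirchberg~\cite{Kirchberg}, proved in full by Gabe~\cite{GabeMem}, every $\KK(X)$-equivalence between stable Kirchberg $X$-algebras is the class of an $X$-equivariant $^*$-isomorphism. This theorem puts no restriction on~$X$.

For the homological half, Meyer and Nest~\cite{MNFK} introduced filtrated $\K$-theory~$\FK$, which consists of the $\K$-groups of all subquotients. They proved a universal coefficient theorem (UCT) over finite totally ordered spaces and found a four-point space with none. Bentmann and K\"ohler~\cite{BK} then settled the finite case: the UCT holds if and only if $\FK$ is a complete invariant on the bootstrap class, if and only if $X$ is a disjoint union of accordion spaces. Hashimoto~\cite{Hashimoto} has given another proof of their positive result by means of reflection functors.

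Less is known about infinite spaces. An example of Dadarlat and Eilers~\cite{DE} shows that $\FK$ is incomplete over the one-point compactification of~$\N$. Dadarlat and Meyer~\cite{DM} transport it to infinite compact metrisable spaces, and they obtain a UCT for the totally disconnected ones by adding coefficients. They also explain why passing from finite to infinite spaces usually raises the homological dimension to~$2$, which is too large for a UCT. Bunke~\cite{Bunke} has a UCT in terms of cosheaves of spectra, rather than $\K$-groups, over certain infinite spaces.

In this article we remove the finiteness hypothesis from the theorem of Bentmann and K\"ohler and put no other in its place. Write $x\preceq y$ if $x\in\cl{\{y\}}$.

\begin{definition}\label{def:type}
A \emph{transfinite accordion} is a partially ordered set that is either a single point or a union of finitely many chains $K_1,\dots,K_m$, each with at least two points, such that
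\begin{itemize}
\item every non-empty subset of $K_i$ has a greatest element;
\item two points are comparable only if they lie in a common~$K_i$;
\item $K_i\cap K_j=\emptyset$ for $|i-j|>1$, and $K_i\cap K_{i+1}$ is a single point, which is greatest in both chains or least in both chains.
\end{itemize}
A $T_0$-space $X$ is of \emph{type}~\Ainf{} if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item each connected component of the partially ordered set $(X,\preceq)$ is a transfinite accordion;
\item whenever a sequence $(x_n)$ converges to~$x$, we have $x_n\succeq x$ for almost all~$n$.
\end{enumerate}
\end{definition}

Thus the number of folds is finite, but each chain may be the reverse of an arbitrarily large ordinal. For first countable spaces, (A2) means that $X$ carries the Alexandrov topology of~$\preceq$. The finite spaces of type~\Ainf{} are those found in~\cite{BK}. Here is our main result; the notation is explained in~\S\ref{sec:prelim}.

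\begin{theorem}\label{thm:main}
For a $T_0$-space $X$ and a prime~$p$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is of type~\Ainf.
\item Objects of the bootstrap class $\Boot(X)$ with isomorphic filtrated $\K$-theory are $\KK(X)$-equivalent.
\item For $A$ in $\Boot(X)$ and every separable $B$ over~$X$, the functor $\FK$ induces a natural short exact sequence
\[
\Ext^1_{\NT}\bigl(\FK(A)[1],\FK(B)\bigr)\into\KK_*(X;A,B)\prto\Hom_{\NT}\bigl(\FK(A),\FK(B)\bigr).
\]
\item For separable commutative $A$ over~$X$, the isomorphism class of $\FK(A)$ determines that of the diagram $U\mapsto\K_*(A(U);\Z/p)$, where $U\subseteq X$ is open.
\end{enumerate}
\end{theorem}

Condition~(iv) shows that the negative part does not depend on how the bootstrap class is defined, or on the failure of excision in $\KK(X)$. For second countable~$X$ it applies equally to the $\mathrm E$-theory of~\cite{DM}. It also lets us prove both directions of the corresponding classification theorem.

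\begin{theorem}\label{thm:class}
Let $X$ be the primitive ideal space of a separable nuclear $C^*$-algebra, and let $\mathcal C(X)$ be the class of stable Kirchberg $X$-algebras all of whose ideals lie in~$\RS$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is a countable disjoint union of countable transfinite accordions, with the Alexandrov topology.
\item Algebras in $\mathcal C(X)$ with isomorphic filtrated $\K$-theory are isomorphic as $C^*$-algebras.
\item For $A,B$ in $\mathcal C(X)$, every isomorphism $\FK(A)\cong\FK(B)$ is induced by an $X$-equivariant $^*$-isomorphism.
\end{enumerate}
\end{theorem}

For instance, if the ideal lattice is totally ordered, then $\FK$ classifies exactly when this lattice is well-ordered.

The proofs do not assume the finite case. In that case they also show that coefficients do not help: over a finite space that is not of type~\Ainf, even filtrated $\K$-theory with coefficients is incomplete (Proposition~\ref{pro:coefficients}). We do not determine the infinite spaces for which this larger invariant is complete.

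\section{\texorpdfstring{$C^*$}{C*}-algebras over topological spaces}\label{sec:prelim}

From now on, $X$ is a $T_0$-space and $C^*$-algebras over~$X$ are separable. Our general reference is~\cite{MNBoot}.

\subsection{Basic notions}
Let $\Open(X)$ be the lattice of open subsets. Open subsets are up-sets for~$\preceq$, and locally closed subsets are convex. We write $U_x=\{y\mid y\succeq x\}$. The \emph{Alexandrov topology} consists of all up-sets, and $X^a$ denotes $X$ with this topology.

A \emph{$C^*$-algebra over~$X$} comes with a continuous map $\psi\colon\Prim(A)\to X$, whose image we call its \emph{support}. An open set~$U$ gives an ideal $A(U)$, and a locally closed set~$Y$ gives a subquotient $A(Y)$ with spectrum $\psi^{-1}(Y)$. A map $A\to B$ is \emph{equivariant} if it sends each $A(U)$ into $B(U)$. We write $i_xD$ for an algebra~$D$ with the constant map to~$x$, $S=C_0(\R)$, $SA=S\otimes A$, and $C_f$ for the mapping cone of~$f$.

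\subsection{Equivariant KK-theory}
The group $\KK_*(X;A,B)$ is formed from Kasparov cycles whose Hilbert module~$\mathcal H$ satisfies $A(U)\mathcal H\subseteq\mathcal HB(U)$ for all open~$U$. We use the following facts from \cite[\S3]{MNBoot}. The resulting category $\kk(X)$ is triangulated and has countable direct sums and exterior products with ordinary $\KK$-classes. Mapping cone sequences yield exact triangles, and so do \emph{semi-split} extensions, that is, those with an equivariant completely positive contractive section. Split-exact $C^*$-stable functors, and natural transformations between them, descend to $\kk(X)$. If $U_x$ is open, then $f\mapsto f_*[1]$ is an isomorphism
\begin{equation}\label{eq:adjoint}
\KK_*(X;i_x\C,B)\cong\K_*\bigl(B(U_x)\bigr).
\end{equation}

\begin{lemma}\label{lem:alexandrov}
If $X$ satisfies \textup{(A2)}, then $\kk(X)=\kk(X^a)$.
\end{lemma}

\begin{proof}
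By (A2), the preimage of an up-set under $\psi\colon\Prim(A)\to X$ is sequentially open. It is open because $\Prim(A)$ is second countable. So the two categories have the same objects. An up-set~$V$ is the intersection of the open sets $V_z=X\setminus\cl{\{z\}}$ for $z\notin V$, and hence $B(V)=\bigcap_z B(V_z)$. Since $\mathcal HJ=\{\xi\mid\langle\xi,\xi\rangle\in J\}$ for every ideal~$J$, we also have $\mathcal HB(V)=\bigcap_z\mathcal HB(V_z)$. Thus maps, cycles and homotopies that are equivariant for~$X$ are equivariant for~$X^a$.
\end{proof}

\subsection{Filtrated K-theory}
For locally closed $Y\subseteq X$, let $\FK_Y(A)=\K_*(A(Y))$. These functors are homological and commute with countable direct sums. As in~\cite{MNFK}, let $\NT$ be the $\Z/2$-graded category with the locally closed sets as objects and the natural transformations $\FK_Y\Rightarrow\FK_Z$ compatible with suspension as morphisms. \emph{Filtrated $\K$-theory} is the family $\FK(A)=(\FK_Y(A))_Y$, regarded as a graded $\NT$-module. The groups $\Hom_\NT$ and $\Ext^1_\NT$ are formed among all graded $\NT$-modules.

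\subsection{The bootstrap class}
We let $\Boot(X)$ be the localising subcategory of $\kk(X)$ generated by the nuclear algebras~$A$ with $A(U)$ in~$\RS$ for all open~$U$. It contains all commutative algebras over~$X$. The next lemma shows, in particular, that for finite~$X$ this is the class used in \cite{MNBoot,BK}.

\begin{lemma}\label{lem:cellular}
Suppose that $X=X^a$ and that every non-empty subset of~$X$ has a maximal element. Let $A$ be nuclear with $A(\{x\})$ in~$\RS$ for all~$x$. Then $A$ lies in the localising subcategory~$\mathcal L$ generated by the objects $i_x\C$.
\end{lemma}

\begin{proof}
Enumerate $X$ by ordinals so that $x_\xi$ is maximal in the complement of $V_\xi=\{x_\eta\mid\eta<\xi\}$. The sets $V_\xi$ are open. We show by induction that the ideals $A(V_\xi)$ lie in~$\mathcal L$.

For $x=x_\xi$, the quotient $A(V_{\xi+1})/A(V_\xi)$ is $i_xA(\{x\})$, which lies in~$\mathcal L$. The Choi--Effros theorem gives a completely positive contractive section $A(\{x\})\to A(U_x)\subseteq A(V_{\xi+1})$, and any map into $A(U_x)$ is equivariant on $i_xA(\{x\})$. This settles the successor step.

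At a limit ordinal, separability makes $J=A(V_\xi)$ the closed union of an increasing sequence $J_1\subseteq J_2\subseteq\cdots$ of earlier ideals. Let
\[
\widetilde J=\bigl\{f\in C_0((0,\infty],J)\bigm| f(t)\in J_n\text{ whenever }t\le n\bigr\}.
\]
The maps $f\mapsto f(\min(\cdot,s))$ for $s\in[0,\infty]$, where $f(0)=0$, contract $\widetilde J$ equivariantly. Choose a continuous approximate unit $(e_t)_{t\ge0}$ of~$J$ with $e_0=0$ and $e_t\in J_n$ for $t\le n$. Then $a\mapsto(e_tae_t)_t$ shows that evaluation at~$\infty$ gives a semi-split extension $J'\into\widetilde J\prto J$. Evaluation at the integers gives an extension $\bigoplus SJ_n\into J'\prto\bigoplus J_n$, semi-split by linear interpolation. Hence $J'$, and then~$J$, lies in~$\mathcal L$.
\end{proof}

\section{The UCT criterion}\label{sec:criterion}

Call an object of $\kk(X)$ \emph{free} if it is a countable direct sum of objects each of which represents some $\FK_Y$ up to a degree shift. The following criterion is standard; compare \cite[\S4]{MNFK}.

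\begin{lemma}\label{lem:UCT}
Suppose that $A$ lies in an exact triangle $P_1\to P_0\to A\to P_1[1]$ with $P_0,P_1$ free and $\FK(P_0)\to\FK(A)$ surjective. Then the sequence in Theorem~\textup{\ref{thm:main}(iii)} exists for $A$ and all~$B$.
\end{lemma}

\begin{proof}
If $R$ represents $\FK_Y$, then $\FK(R)\cong\NT(Y,-)$ by the Yoneda Lemma. So for free~$P$ the module $\FK(P)$ is projective and $\KK_*(X;P,B)\cong\Hom_\NT(\FK(P),\FK(B))$. Now $\FK(P_1)\into\FK(P_0)\prto\FK(A)$ is a projective resolution, and the long exact sequence of $\KK_*(X;-,B)$ breaks up as claimed. Naturality holds because a morphism $A\to A'$ extends to a morphism of such triangles.
\end{proof}

For the negative direction we use a concrete version of a method of Meyer and Nest \cite[Theorem~4.10 and \S5]{MNFK}, who reduce a torsion-free, non-projective module modulo an integer.

\begin{lemma}\label{lem:split}
Let $f\colon E\to M$ and $g\colon M\to M'$ be equivariant $^*$-homomorphisms with $\FK(f)$ surjective and $\FK(g)$ injective. Then $\FK(C_{gf})\cong\FK(C_f\oplus C_g)$.
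\end{lemma}

\begin{proof}
The Puppe sequence gives an extension of $\NT$-modules
\[
\coker\FK(S(gf))\into\FK(C_{gf})\prto\ker\FK(gf).
\]
The left term is $\coker\FK(Sg)\cong\FK(C_g)$. The right term is $\ker\FK(f)\cong\FK(C_f)$, so the canonical map $C_f\to C_{gf}$ splits the extension.
\end{proof}

For a prime~$p$, let $\Kp(A)$ be the diagram
\[
U\mapsto\K_*(A(U);\Z/p)=\K_*(A(U)\otimes\Cuntz_{p+1})
\]
on $\Open(X)$, with the grading forgotten. It consists of $\F_p$-vector spaces because $\KK_0(\Cuntz_{p+1},\Cuntz_{p+1})\cong\Z/p$. An \emph{additive invariant} is a function~$d$ from isomorphism classes of such diagrams to $\{0,1,\dots,\infty\}$ that is additive on finite direct sums. We abbreviate $d(\Kp(A))$ to $d(A)$.

\begin{definition}
A \emph{test map} is an equivariant $^*$-homomorphism $q\colon E\to M$ between commutative algebras over~$X$ with countable support such that
\begin{enumerate}[label=\textup{(T\arabic*)}]
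\item $\FK(q)$ is surjective, and $\FK(E)$ and $\FK(M)$ are torsion-free;
\item for each prime~$p$, some additive invariant satisfies $d(E)=0$, $d(M)<\infty$ and $d(M)+d(C_q)>0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pro:test}
If $X$ admits a test map and $p$ is prime, then there are commutative algebras $A$ and~$B$ over~$X$ with countable support such that $\FK(A)\cong\FK(B)$ and $\Kp(A)\not\cong\Kp(B)$. Moreover, $\FK(A)$ has no $\ell$-torsion for primes $\ell\ne p$.
\end{proposition}

\begin{proof}
Let $\mu\colon S\to S$ be induced by $z\mapsto z^p$ on the pointed circle. Put $f=\id_S\otimes q$, $g=\mu\otimes\id_M$, $A=C_{gf}$ and $B=C_f\oplus C_g$. The map $\FK(g)$ is multiplication by~$p$, so Lemma~\ref{lem:split} gives $\FK(A)\cong\FK(B)$. The claim about torsion holds because $\FK(C_f)$ embeds into $\FK(SE)$ and $p$ annihilates $\FK(C_g)$.

After tensoring with $\Cuntz_{p+1}$, both $g$ and $gf$ vanish in $\kk(X)$, so their cones become direct sums. Therefore
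\[
d(A)=d(E)+d(M)=d(M)<d(C_q)+2d(M)=d(B).\qedhere
\]
\end{proof}

\section{Positive results}\label{sec:positive}

Let $X$ be of type~\Ainf. The goal of this section is the following theorem.

\begin{theorem}\label{thm:positive}
Every object of $\Boot(X)$ satisfies the hypothesis of Lemma~\textup{\ref{lem:UCT}}.
\end{theorem}

The idea of comparing an accordion with a totally ordered space is taken from~\cite{BK}, and the use of a Nakayama lemma from~\cite{MNFK}. The nilpotence on which those papers rely is no longer available. We replace it by transfinite induction, in the spirit of Bass's treatment of perfect rings~\cite{Bass}.

By Lemma~\ref{lem:alexandrov} we may work in $\kk(X^a)$. In this section, ``open'' and ``closed'' refer to~$X^a$ unless $X$ is mentioned.

\subsection{Straightening an accordion}
Let $W=K_1\cup\dots\cup K_m$ be a component of $(X,\preceq)$. Order it totally by running through $K_1,\dots,K_m$ in turn, alternately upwards and downwards, passing from one chain to the next at their common point. If $m=1$, run downwards. Denote this order by~$\sqsubseteq$. An \emph{interval} is a $\sqsubseteq$-convex subset of some component.

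\begin{lemma}\label{lem:intervals}
Intervals are locally closed in~$X$. For every $\preceq$-convex set~$Y$, the functor $\FK_Y$ is a direct sum of functors $\FK_{Y'}$ for intervals~$Y'$. An object of $\Boot(X)$ with vanishing filtrated $\K$-theory is zero.
\end{lemma}

\begin{proof}
A down-set of~$W$ is generated by its greatest elements in the chains~$K_i$. So it is a finite union of point closures and is closed in~$X$. An interval is $\preceq$-convex, hence a difference of two down-sets of~$W$.

A $\preceq$-convex set~$Y$ contains the interval between any two of its points that are comparable. So its components for~$\preceq$ are intervals. They are relatively clopen, which gives the second claim.

Since points are locally closed in~$X$, Lemma~\ref{lem:cellular} applies to the generators of $\Boot(X)$. Thus $\Boot(X)$ is generated by the objects $i_x\C$. The sets $U_x$ are intervals, so the last claim follows from~\eqref{eq:adjoint}.
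\end{proof}

Let $L$ be an initial segment of $(W,\sqsubseteq)$ other than $\emptyset$ and~$W$. Exactly one chain~$K_i$ meets both $L$ and its complement. The set~$L$ is open if this chain is traversed downwards and closed if it is traversed upwards, and it is never both.

List the open initial segments in increasing order from $\emptyset$ to~$W$, and then the proper closed ones in decreasing order, ending with $\emptyset$ again. Write this list as $(L_a)_{a\in\Lambda}$, with first index~$0$ and last index~$\infty$. The set $\Lambda$ is \emph{well-ordered}, because $W$ has no infinite strictly decreasing sequence of open subsets. At a limit index, $L_a$ is the union of the earlier segments in the first part of the list, and the intersection of the earlier segments from $W$ onwards in the second part. We write $a^-$ for the predecessor of a successor~$a$.

For $A$ over~$X$, ideal inclusions followed by quotient maps make $a\mapsto A(L_a)$ an inductive system that is continuous at limit indices. For $a\le b$, put
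\[
H_{a,b}(A)=\K_*\bigl(\text{mapping cone of }A(L_a)\to A(L_b)\bigr).
\]
Initial segments are nested, so either $L_a$ is relatively open in~$L_b$ or $L_b$ is relatively closed in~$L_a$. Accordingly, the map $A(L_a)\to A(L_b)$ is an ideal inclusion or a quotient map. Hence $H_{a,b}$ is, up to a degree shift, the functor $\FK_Y$ for the symmetric difference~$Y$ of $L_a$ and~$L_b$. Every interval in~$W$ occurs in this way.

All maps below are homogeneous, and we suppress degree shifts. The groups $H_{a,b}$ are functorial in the pair $(a,b)$ and continuous at limit indices in each variable. We have $H_{a,a}=0=H_{0,\infty}$, and for $a\le b\le c$ there is a natural periodic exact sequence
\begin{equation}\label{eq:triple}
H_{a,b}\to H_{a,c}\to H_{b,c}\xrightarrow{\partial}H_{a,b}.
\end{equation}

\subsection{A Nakayama lemma}
For successors $a<b$, define
\[
T_{a,b}=H_{a,b}\big/\bigl(\im H_{a^-,b}+\im H_{a,b^-}\bigr).
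\]
These functors commute with countable direct sums. Whenever we speak of all $H_{a,b}$ or all $T_{a,b}$, the component~$W$ varies as well.

\begin{lemma}\label{lem:nakayama}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_{a,b}$ embeds naturally into $H_{a^-,b^-}$.
\item $T_{a,b}(A)=0$ unless both $H_{a^-,a}(A)$ and $H_{b^-,b}(A)$ are non-zero. For a given~$A$, only countably many groups $T_{a,b}(A)$ are non-zero.
\item If $f\colon P\to A$ in $\kk(X)$ induces surjections on all $T_{a,b}$, then $\FK(f)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the composite $H_{a,b}\to H_{b^-,b}\xrightarrow{\partial}H_{a^-,b^-}$. It kills~$h$ if and only if the image of~$h$ in $H_{b^-,b}$ comes from $H_{a^-,b}$. Since the kernel of the first map is the image of $H_{a,b^-}$, this means $h\in\im H_{a^-,b}+\im H_{a,b^-}$.

(ii) The first claim follows from~\eqref{eq:triple}. As $\Prim(A)$ is second countable, $A(W)\ne0$ for only countably many~$W$, and a well-ordered increasing family of ideals of~$A$ has only countably many jumps. Apply this to the ideals $A(L_a)$ in the first part of the list and to the ideals $A(W\setminus L_a)$ in the second.

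(iii) Let $H'_{a,b}\subseteq H_{a,b}(A)$ be the image of~$f_*$. We claim that
\[
H_{a,b}(A)=H'_{a,b}+\im H_{0,b}(A)\qquad\text{for all }a\le b.
\]
We use induction over the product order on pairs, which is well-founded. The cases $a=0$ and $a=b$ are trivial. Otherwise, $H_{a,b}(A)$ is generated by $H'_{a,b}$ and the images of groups with strictly smaller index. This holds by continuity if $a$ or~$b$ is a limit, and by hypothesis if both are successors. The claim follows.

Since $H_{0,\infty}=0$, we get $H_{b,\infty}(A)=H'_{b,\infty}$ for all~$b$. For the same reason, $\partial\colon H_{b,\infty}\to H_{0,b}$ is invertible, so $H_{0,b}(A)=H'_{0,b}$. The claim now gives $H_{a,b}(A)=H'_{a,b}$ for all $a\le b$, and Lemma~\ref{lem:intervals} finishes the proof.
\end{proof}

\subsection{Representability}
The representability theorem of~\cite{MNFK} is stated for finite spaces. We need a substitute only for pairs of successors.

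\begin{proposition}\label{pro:represent}
For successors $a<b$ in~$\Lambda$, there are an object $R=R_{a,b}$ of $\Boot(X)$ and a homogeneous element $u\in H_{a,b}(R)$ such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item $f\mapsto f_*u$ is an isomorphism $\KK_*(X;R,B)\to H_{a,b}(B)$ for all~$B$;
\item $H_{a,b}(R)$ is infinite cyclic with generator~$u$;
\item $H_{s,t}(R)=0$ if $s$ and~$t$ both lie in $[a,b)$ or both lie outside it, and also if $H_{s,t}$ belongs to another component.
\end{enumerate}
Moreover, every group $H_{s,t}(R)$ is $0$ or~$\Z$.
\end{proposition}

\begin{proof}
For a fixed object~$R$, the vanishing of $H_{s,t}(R)$ defines an equivalence relation on~$\Lambda$ by~\eqref{eq:triple}. Up to isomorphism, $H_{s,t}(R)$ depends only on the unordered pair of classes of $s$ and~$t$. So the last assertion follows from (R2) and~(R3).

Call a pair of successors \emph{good} if $R$ and~$u$ exist. We proceed in three steps.

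\emph{Step 1: each point gives a good pair.} For $x\in W$, the set $\{s\mid x\in L_s\}$ has the form $[\alpha(x),\beta(x))$. Here $L_{\alpha(x)}$ is the smallest open initial segment containing~$x$, and $L_{\beta(x)}$ is the largest closed one missing~$x$. Both indices are successors by our description of the limit indices.

We claim that $L_{\alpha(x)}\setminus L_{\beta(x)}=U_x$. The left side is open and contains~$x$, so it contains~$U_x$. Let $y\in W\setminus U_x$. If $x\sqsubset y$, then the way from $x$ to~$y$ does not only go upwards. So there are $x\sqsubseteq z\sqsubset z'\sqsubseteq y$ with $z,z'$ in a chain traversed downwards. The segment $\{w\mid w\sqsubseteq z\}$ is open, whence $y\notin L_{\alpha(x)}$. If $y\sqsubset x$, we similarly find a closed initial segment containing $y$ but not~$x$, whence $y\in L_{\beta(x)}$.

Thus $i_x\C$ satisfies (R1) for the pair $\alpha(x),\beta(x)$ by~\eqref{eq:adjoint}. It satisfies (R2) and (R3) because $(i_x\C)(L_s)$ is $\C$ on $[\alpha(x),\beta(x))$, with identity maps, and zero elsewhere.

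\emph{Step 2: if two of the pairs formed from successors $a<b<c$ are good, then so is the third.} Rotate~\eqref{eq:triple} into the form
\[
G_1\xrightarrow{\eta}G_2\xrightarrow{\theta}G_3\xrightarrow{\zeta}G_1,
\]
where $G_1$ and $G_2$ belong to the good pairs, with data $(R_1,u_1)$ and $(R_2,u_2)$. In each of the three cases, (R3) gives $G_3(R_1)=0$ and $G_1(R_2)=0$. Hence $\eta u_1$ generates $G_2(R_1)\cong\Z$, and $\theta u_2$ generates $G_3(R_2)\cong\Z$.

By (R1) there is $f\colon R_2\to R_1$ with $f_*u_2=\eta u_1$. Complete it to an exact triangle
\[
R_2\xrightarrow{f}R_1\xrightarrow{j}R_3\xrightarrow{k}R_2.
\]
The map $G_2(f)$ is invertible, so $G_2(R_3)=0$. The three vanishing statements show that all maps in
\[
G_1(R_1)\xrightarrow{j_*}G_1(R_3)\xleftarrow{\zeta}G_3(R_3)\xrightarrow{k_*}G_3(R_2)
\]
are isomorphisms. So $G_3(R_3)\cong\Z$ has a generator~$u_3$ with $\zeta u_3=j_*u_1$ and $k_*u_3=\pm\theta u_2$. Evaluation at $u_1,u_2,u_3$ therefore maps the exact sequence of the groups $\KK_*(X;R_i,B)$ to that of the groups $G_i(B)$, with squares commuting up to sign. The Five Lemma gives (R1) for $(R_3,u_3)$.

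For (R3), consider the equivalence relation defined by~$R_3$. Each of the sets $[a,b)$, $[b,c)$ and $\Lambda\setminus[a,c)$ lies in a single class, because this is so for $R_1$ and~$R_2$. The equation $G_2(R_3)=0$ says that $b\sim c$ if $G_3=H_{a,b}$, that $a\sim b$ if $G_3=H_{a,c}$, and that $a\sim c$ if $G_3=H_{b,c}$. In each case this is the identification required. The vanishing on other components is inherited from $R_1$ and~$R_2$.

\emph{Step 3: all pairs are good.} By Step~2, being equal or forming a good pair is an equivalence relation on the successors. A successor~$a$ equals $\alpha(x)$ or $\beta(x)$ for any point~$x$ in which $L_{a^-}$ and $L_a$ differ. The function $\alpha$ is constant on each chain traversed upwards, and $\beta$ is constant on each chain traversed downwards. Since consecutive chains meet, Step~1 shows that there is only one class.
\end{proof}

\subsection{Resolutions of length one}

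\begin{proposition}\label{pro:free}
Let $A$ be an object of $\Boot(X)$ such that all $H_{a,b}(A)$ are free Abelian groups. Then $A$ is free.
\end{proposition}

\begin{proof}
By (R3) and Lemma~\ref{lem:nakayama}(ii), $T_{s,t}(R_{a,b})=0$ unless $(s,t)=(a,b)$. By (R3), the groups $H_{a^-,b}(R_{a,b})$ and $H_{a,b^-}(R_{a,b})$ vanish, so $T_{a,b}(R_{a,b})=\Z u$.

The groups $T_{a,b}(A)$ are free by Lemma~\ref{lem:nakayama}(i). Choose homogeneous bases, which have countably many elements in all, and lift them to the groups $H_{a,b}(A)$. By (R1), we get a morphism $f\colon P\to A$ from a free object that is invertible on all $T_{a,b}$. Lemma~\ref{lem:nakayama}(iii) shows that $\FK(f)$ is surjective.

Take an exact triangle $N\to P\to A\to N[1]$. The maps $H_{a,b}(N)\to H_{a,b}(P)$ are injective. By Lemma~\ref{lem:nakayama}(i), so are the maps $T_{a,b}(N)\to T_{a,b}(P)$. These maps are also zero, because $T_{a,b}(f)$ is invertible. Hence all $T_{a,b}(N)$ vanish. Lemma~\ref{lem:nakayama}(iii), applied to $0\to N$, gives $\FK(N)=0$. So $N=0$ by Lemma~\ref{lem:intervals}.
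\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:positive}}]
Given~$A$, lift countably many homogeneous generators of the groups $T_{a,b}(A)$. This yields $P_0\to A$, where $P_0$ is a countable sum of shifted objects $R_{a,b}$ and $\FK(P_0)\to\FK(A)$ is surjective. In an exact triangle $P_1\to P_0\to A\to P_1[1]$, each $H_{a,b}(P_1)$ is a subgroup of the free group $H_{a,b}(P_0)$. So $P_1$ is free by Proposition~\ref{pro:free}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We call the following partially ordered sets \emph{forbidden}. They have no relations beyond those that follow from the description.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item A \emph{star}: four points whose Hasse diagram joins a centre~$o$ to $y_1,y_2,y_3$, with any orientation of the three edges.
\item The \emph{diamond}: $s\prec y_1\prec t$ and $s\prec y_2\prec t$.
\item A \emph{crown}: $v_k\prec w_k\succ v_{k+1}$ for $k\in\Z/n$, where $n\ge2$.
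\item The \emph{ascending chain} $x_0\prec x_1\prec x_2\prec\cdots$.
\item The \emph{infinite fence} $w_0\succ v_1\prec w_1\succ v_2\prec\cdots$.
\end{enumerate}
The finite ones are the spaces treated in \cite[\S7]{BK}.

\begin{theorem}\label{thm:negative}
Suppose that $X$ violates \textup{(A2)}, or that some subset $F\subseteq X$ with the induced order is forbidden. Then $X$ admits a test map.
\end{theorem}

The proof occupies this section. We use four elementary remarks.

First, a map $\gamma\colon Z\to X$ is continuous if each $z$ has a neighbourhood mapped into $U_{\gamma(z)}$. For locally compact metrisable separable~$Z$, it makes $C_0(Z)$ an algebra over~$X$ with $\FK_Y(C_0(Z))=\K^*(\gamma^{-1}(Y))$.

Secondly, a real interval has $\K$-theory $\Z$ if it is compact or open, and $0$ if it is half-open. An inclusion of non-empty open intervals induces an isomorphism.

Thirdly, countably many equivariant maps $q_n\colon E_n\to M_0$ have a \emph{sum}
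\[
q\colon\bigoplus_n C_0(I_n)\otimes E_n\to SM_0,
\]
where the $I_n\subseteq\R$ are disjoint open intervals. Up to suspension, which does not affect~$\Kp$, it induces the sum of the maps $\FK(q_n)$.

Finally, for finite $F$ and $x\in F$, let $\hat U_x=X\setminus\cl{F\setminus U_x}$. This set is open in~$X$ and satisfies $\hat U_x\cap F=U_x\cap F$, and $\hat U_y\subseteq\hat U_x$ if $x\preceq y$.

Below, $\mathcal D$ denotes a diagram of $\F_p$-vector spaces on $\Open(X)$.

\subsection{Stars}
Let $G$ be a tripod with centre~$v$. Its $i$th leg, attached at~$0$, is $(0,1)$ if $y_i\succ o$ and $(0,1]$ if $y_i\prec o$. Send $v$ to~$o$. Send a leg of the first kind to~$y_i$. On a leg of the second kind, send the end point to~$y_i$ and the rest to~$o$. Let $G_i$ be $G$ without the $i$th leg, and let
\[
\pi\colon C_0(G)\to E_0=\bigoplus_{i=1}^3C_0(G_i)
\]
be given by restriction. Each $G_i$ is a real interval, so the groups $\FK_Y(E_0)$ are free.

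We claim that each $\FK_Y(\pi)$ is split injective. It is the direct sum, over the components~$Z$ of the preimage of~$Y$, of the maps $\K^*(Z)\to\bigoplus_i\K^*(Z\cap G_i)$. If some $Z\setminus G_i$ is empty or half-open, then the $i$th coordinate is an isomorphism. Otherwise $Z$ is the tripod with three open legs, and the map is
\[
\Z^3/\Z(1,1,1)\to\Z^3,\qquad(t_1,t_2,t_3)\mapsto(t_2-t_3,\,t_3-t_1,\,t_1-t_2),
\]
which is split injective. Hence the inclusion $q\colon SE_0\to C_\pi$ satisfies~(T1). Its cone is equivalent to $SC_0(G)$.

Let $V_i\subseteq\mathcal D(\hat U_o)$ be the image of $\mathcal D(\hat U_{y_i})$ if $y_i\succ o$, and the kernel of the map to $\mathcal D(\hat U_{y_i})$ if $y_i\prec o$. Put
\[
d(\mathcal D)=\dim\frac{V_1\cap(V_2+V_3)}{(V_1\cap V_2)+(V_1\cap V_3)}.
\]
For $C_0(G)$, the $V_i$ are the images of the three coordinate axes in $\F_p^3/\F_p(1,1,1)$, so $d(C_q)=1$. For $C_0(G_i)$, the ambient space is one-dimensional, so $d(E_0)=0$. Clearly $d(C_\pi)$ is finite. This proves~(T2).

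\subsection{The diamond}
Map the half-plane $\Pi=\R\times[0,\infty)$ to~$X$ by sending the origin to~$s$, the two open boundary rays to $y_1$ and~$y_2$, and the interior to~$t$. Let $M_0=C_0(\R)$ be the algebra of the boundary. Let $q$ be the sum of the restriction $C_0(\Pi)\to M_0$ and the inclusion $C_0(\R\setminus\{0\})\to M_0$.

The preimage in~$\Pi$ of a convex set is a union of cells of the boundary, the open half-plane, $\Pi\setminus\{0\}$, or a space homeomorphic to~$\Pi$. So all $\K$-groups involved are free. Let $Y$ be locally closed. If $Y$ contains $s$ but neither $y_1$ nor~$y_2$, then $t\notin Y$ by convexity, and the restriction is an isomorphism over~$Y$. In all other cases, $\K_0(M_0(Y))=0$ and the inclusion is surjective on~$\K_1$. This proves~(T1).

Let $d(\mathcal D)$ be the dimension of the intersection of the images of $\mathcal D(\hat U_{y_1})$ and $\mathcal D(\hat U_{y_2})$ in $\mathcal D(\hat U_s)$. Then $d(M_0)=1$ and $d(C_0(\R\setminus\{0\}))=0$. Also $d(C_0(\Pi))=0$, since $\K^*(\Pi)=0$.

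\subsection{Crowns}
Define $\gamma\colon\R\to X$ by $\gamma(k)=v_k$ and $\gamma((k,k+1))=\{w_k\}$ for $k\in\Z$, with indices modulo~$n$. Let $q$ be the sum of the inclusions of $C_0((0,2n))$ and $C_0((n,3n))$ into $M_0=C_0((0,3n))$.

Consider a component~$Z$ of $\gamma^{-1}(Y)\cap(0,3n)$. If $Z$ is half-open, it has no $\K$-theory. If it is open, it meets one of the two subintervals in an open interval. If it is compact, its length is less than~$n$, since otherwise $Y\supseteq F$ and $Z=(0,3n)$. In that case it lies in one of the two subintervals. This proves~(T1).

Restricting $\mathcal D$ to the sets $\hat U_x$ gives a representation of the Hasse quiver of the crown. For integers $k<l$, the algebra $C_0((k,l))$ gives the string module of dimension $2(l-k)+1$: it has one basis vector for each edge and each vertex of $[k,l]$, and the two arrows at an edge send it to its two end points. String modules are indecomposable \cite[\S3]{BR}. Let $d(\mathcal D)$ be the Krull--Schmidt multiplicity of the string module of~$M_0$ in the restriction of~$\mathcal D$, and let it be $\infty$ if this restriction is infinite-dimensional. Then $d(M_0)=1$, while $d$ vanishes on the two shorter strings.

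\subsection{The ascending chain and the infinite fence}
We define $\gamma\colon(0,\infty)\to X$ and decreasing open sets $O_k\subseteq X$ for $k\ge1$. For the chain, send $(k,k+1]$ to~$x_k$ and put $O_k=X\setminus\cl{\{x_{k-1}\}}$. For the fence, send $k$ to~$v_k$ and $(k,k+1)$ to~$w_k$, and put $O_k=X\setminus\cl{\{w_0,\dots,w_{k-1}\}}$. In both cases $\gamma^{-1}(O_k)=(k,\infty)$.

Let $q$ be the sum of the inclusions $C_0((0,n))\to M_0=C_0((0,\infty))$ for $n\ge1$. All preimages are locally finite unions of intervals, and $\K$-theory is continuous, so (T1) holds. Put
\begin{equation}\label{eq:height}
d(\mathcal D)=\dim\bigcap_k\im\bigl(\mathcal D(O_k)\to\mathcal D(X)\bigr).
\end{equation}
Then $d(M_0)=1$. For the domain of~$q$, the $k$th image is $\bigoplus_{n>k}\F_p\subseteq\bigoplus_{n\ge1}\F_p$, so $d$ vanishes on it.

\subsection{Convergent sequences}
Over $\N\cup\{\infty\}$ itself, the incompleteness of $\FK$ goes back to \cite{DE}; see also~\cite{DM}. If (A2) fails, there is a sequence $x_n\to x$ with $x\notin\cl{\{x_n\}}$ for all~$n$. It defines a continuous map $\N\cup\{\infty\}\to X$. Let
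\[
q\colon E=C(\N\cup\{\infty\})\to M=i_x\C
\]
be evaluation at~$\infty$. Every subset of $\N\cup\{\infty\}$ containing~$\infty$ is compact, so $\FK(q)$ is surjective. All $\K$-groups involved are groups of integer-valued functions.

Define $d$ by~\eqref{eq:height} with $O_k=X\setminus\cl{\{x_n\mid n\le k\}}$. Since $x\in O_k$, we have $d(M)=1$. For~$E$, the intersection consists of continuous functions $\N\cup\{\infty\}\to\F_p$ that vanish on~$\N$, so $d(E)=0$. This completes the proof of Theorem~\ref{thm:negative}.\qed

\section{The complete description}\label{sec:complete}

It remains to see that our list of obstructions is exhaustive. Since Hasse diagrams do not describe infinite orders, we argue with maximal chains.

\begin{lemma}\label{lem:poset}
A connected partially ordered set without forbidden subsets is a transfinite accordion.
\end{lemma}

\begin{proof}
We may assume that there is more than one point, so that each maximal chain has at least two. If $x$ is not minimal, then the points above~$x$ form a chain, since otherwise $x$ is the centre of a star. The dual statement holds as well. So a point that is neither minimal nor maximal lies in only one maximal chain.

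Let $x$ be minimal. We claim that comparability is an equivalence relation on the points strictly above~$x$. Suppose that $y,z,w\succ x$, that $y$ and~$z$ are incomparable, and that both are comparable with~$w$. Then either $w\prec y,z$, which we have just excluded, or $w\succ y,z$, which gives a diamond. This proves the claim. There are at most two classes, since three would give a star. Hence $x$ lies in at most two maximal chains, and if there are two, they meet only in~$x$. The same holds for maximal points.

Form the graph whose vertices are the maximal chains, joining two if they meet. It is connected. Each vertex has at most two neighbours, one through its least and one through its greatest element. So the graph is a finite path, is a cycle, or contains an infinite path. Along a path or cycle, the meeting points are distinct and alternately minimal and maximal. Two of them are comparable only if they are consecutive, because comparable points share a maximal chain. A cycle would thus give a crown, and an infinite path an infinite fence. Hence the graph is a finite path. As there is no ascending chain, every non-empty subset of a maximal chain has a greatest element.
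\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Theorem~\ref{thm:positive} and Lemma~\ref{lem:UCT} give (i)$\Rightarrow$(iii).

Assume (iii). An isomorphism $\FK(A)\cong\FK(B)$ between objects of $\Boot(X)$ lifts to a morphism in $\kk(X)$. Its cone~$C$ lies in $\Boot(X)$ and has $\FK(C)=0$, so $\KK_*(X;C,C)=0$. Thus the lift is invertible, which proves~(ii).

Commutative algebras lie in $\Boot(X)$, and the diagram in~(iv) is a functor on $\kk(X)$. So (ii) implies~(iv).

If (i) fails, then $X$ admits a test map by Lemma~\ref{lem:poset} and Theorem~\ref{thm:negative}. Proposition~\ref{pro:test} shows that (iv) fails.
\end{proof}

The examples above are told apart by coefficients. Over finite spaces, a variant is not. By \emph{filtrated $\K$-theory with coefficients} we mean the family of all $\FK_Y$ and all $\K_*(-(Y);\Z/n)$, as a module over all natural transformations between these functors.

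\begin{proposition}\label{pro:coefficients}
Let $X$ be finite and not of type~\Ainf. Then $\Boot(X)$ contains two objects that are not $\KK(X)$-equivalent but have isomorphic filtrated $\K$-theory with coefficients.
\end{proposition}

\begin{proof}
Let $q\colon E\to M$ be the test map of a star, diamond or crown in~$X$. Let $P=\bigoplus_{n\ge1}\mathbb K$, and let $\mu\colon P\to P$ induce $e_n\mapsto e_n+(n+1)e_{n+1}$ on $L=\K_0(P)$. This map is injective with cokernel~$\Q$. Put $f=q\otimes\id_P$ and $g=\id_M\otimes\mu$. With any coefficients, $f$ induces surjections and $g$ induces injections. By the proof of Lemma~\ref{lem:split}, the algebras $A=C_{gf}$ and $B=C_f\oplus C_g$ have isomorphic invariants.

Let $\Psi=\KK_*(X;M,-)$. The groups $\FK_Y(M)$ and $\FK_Y(E)$ are finitely generated. By the proof of Lemma~\ref{lem:cellular}, $M$ is built from the objects $i_x\C$ by finitely many exact triangles. So $\Psi$ commutes with countable sums, and $\Psi(M)$ and $\Psi(E)$ are finitely generated.

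The image~$G$ of $\Psi(q)$ has smaller rank than $\Psi(M)$. Otherwise $n\cdot\id_M$ would factor through~$q$ for some $n\ge1$. For $p\nmid n$ we would get $\Kp(E)\cong\Kp(C_q)\oplus\Kp(M)$, contrary to~(T2).

Now $\Psi(C_g)\cong\Psi(M)\otimes\Q$, so $\dim_\Q\Hom(\Q,\Psi(B))\ge\rank\Psi(M)$. On the other hand, $\Psi(A)$ contains $G\otimes\Q$, and the quotient is an extension of $\ker\Psi(q)\otimes L$ by $\coker\Psi(q)\otimes L$. These two groups are direct sums of cyclic groups, so $\dim_\Q\Hom(\Q,\Psi(A))=\rank G$.
\end{proof}

\section{Classification of Kirchberg \texorpdfstring{$X$}{X}-algebras}\label{sec:class}

Let $X=\Prim(D)$ for a separable nuclear $C^*$-algebra~$D$. Then $X$ is second countable and sober. So a structure over~$X$ on an algebra is the same as a map from $\Open(X)$ to its ideal lattice that preserves suprema and finite infima \cite[Lemma~2.25]{MNBoot}.

We must turn our commutative examples into Kirchberg $X$-algebras. For finite~$X$ this is done in \cite[\S5]{MNBoot}. The use of Toeplitz algebras of correspondences with infinite multiplicity goes back to Kumjian~\cite{Kumjian}. For infinite~$X$ we need a preliminary step, because $U\mapsto A(U)$ need not preserve infinite infima. We quote the following results.

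\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $A$ be separable and nuclear, and let $\Phi$ be a self-map of its ideal lattice that preserves all suprema. Then there is a completely positive map $\varphi\colon A\to A$ such that $\varphi(I)$ generates $\Phi(I)$ for every ideal~$I$ \cite[\S5]{GabeO2}.
\item Let $\mathcal E$ be a full, countably generated correspondence over a separable algebra~$A$, with faithful left action. Then the inclusion of~$A$ into the Toeplitz algebra $\mathcal T_{\mathcal E}$ is a $\KK$-equivalence \cite[Theorem~4.4]{Pimsner}. If $A$ is nuclear, so is $\mathcal T_{\mathcal E}$ \cite[Theorem~7.2]{Katsura}.
\item Let $(t,\pi)$ be a Toeplitz representation of a direct sum $\mathcal E=\bigoplus_\lambda\mathcal E_\lambda$ on a Hilbert space~$\mathcal H$. Suppose that for every finite set~$F$ of indices, $\pi$ is faithful on the orthogonal complement of $\sum_{\lambda\in F}t(\mathcal E_\lambda)\mathcal H$. Then the associated representation of $\mathcal T_{\mathcal E}$ is faithful \cite[Theorem~3.1]{FR}.
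\end{enumerate}

\begin{proposition}\label{pro:tight}
Let $A\ne0$ be a commutative algebra over~$X$ with countable support. Then there are an algebra $\hat A$ in $\mathcal C(X)$ and equivariant $^*$-homomorphisms $SA\leftarrow A'\to\hat A$ that are $\KK$-equivalences over each open set. In particular, $\FK(\hat A)\cong\FK(SA)$ and $\Kp(\hat A)\cong\Kp(A)$.
\end{proposition}

\begin{proof}
\emph{Step 1: construction of~$A'$.} Replace $D$ by $D\otimes\Cuntz_2$. Let $(V_k)$ be a countable basis of~$X$, and let $(y_n)$ be a sequence in the support of~$A$ that visits each of its points infinitely often. Let $O_n$ be the intersection of those $V_k$ with $k\le n$ that contain~$y_n$, or~$X$ if there are none.

The ideal $D(O_n)$ is not contained in the primitive ideal~$y_n$. Using the tensor factor~$\Cuntz_2$, we find in it a positive contraction with spectrum $[0,1]$ modulo~$y_n$. This gives a $^*$-homomorphism $h_n\colon S\to D(O_n)$ that is injective modulo~$y_n$. Put
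\[
Q_n=A\bigl(\cl{\{y_n\}}\bigr),\qquad J_n=D\otimes Q_n,\qquad J_n(U)=D(U)\otimes Q_n.
\]
Let $\phi_n\colon SA\to J_n$ be the tensor product of $h_n$ with the quotient map.

For $k\le n$ we have $\phi_n(SA(V_k))\subseteq J_n(V_k)$. Indeed, if $y_n\in V_k$, then $O_n\subseteq V_k$, and otherwise $\phi_n$ vanishes on $SA(V_k)$. Hence, for every open~$U$ and $a\in SA(U)$, the distance from $\phi_n(a)$ to $J_n(U)$ tends to zero. Define
\[
A'(U)=\Bigl\{(a,(b_n))\in SA(U)\times\prod_nJ_n(U)\Bigm|\|b_n-\phi_n(a)\|\to0\Bigr\}
\]
and $A'=A'(X)$. We obtain extensions
\[
\bigoplus_nJ_n(U)\into A'(U)\prto SA(U).
\]
They show that $A'$ is separable and nuclear and that $U\mapsto A'(U)$ preserves suprema. This map is injective because $Q_n\ne0$. The kernels absorb~$\Cuntz_2$, so the quotient maps are $\KK$-equivalences.

The map $U\mapsto A'(U)$ also preserves all infima. Let $(a,(b_n))\in\bigcap_iA'(U_i)$, and let $U$ be the interior of $\bigcap_iU_i$. Since $Q_n$ is commutative, $b_n\in J_n(U)$. Let $y\notin U$ be a point of the support of~$A$. For each of the infinitely many~$n$ with $y_n=y$, the image of~$b_n$ in $(D/y)\otimes Q_n$ is zero. The image of $\phi_n(a)$ there has the same norm as the image of~$a$ in $SA(\cl{\{y\}})$. So the latter image vanishes. As this holds for all such~$y$, we get $a\in SA(U)$.

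\emph{Step 2: construction of~$\hat A$.} By Step~1, each ideal~$I$ of~$A'$ has a smallest open set $\sigma(I)$ with $I\subseteq A'(\sigma(I))$. The map $\sigma$ preserves suprema, and hence so does $\Phi(I)=A'(\sigma(I))$. We have $I\subseteq\Phi(I)$, with equality exactly for the ideals $A'(U)$.

Choose $\varphi$ as in~(a). Let $\mathcal E_0=A'\otimes_\varphi A'$ be its Stinespring correspondence, let $\mathcal E$ be the sum of countably infinitely many copies of~$\mathcal E_0$, and put $\mathcal T=\mathcal T_{\mathcal E}$. The closed span of $\langle\mathcal E_0,I\mathcal E_0\rangle$ is $\Phi(I)$. In particular, $\mathcal E_0$ is full.

For $I=A'(U)$, it follows that $\mathcal E_0/\mathcal E_0I$ is a full correspondence over $A'/I$. Its left action is faithful: an ideal~$I'$ that acts trivially satisfies $I'\subseteq\Phi(I')\subseteq I$. Let $\mathcal T(U)$ be the ideal of~$\mathcal T$ generated by~$I$. The universal property gives $\mathcal T/\mathcal T(U)\cong\mathcal T_{\mathcal E/\mathcal EI}$, and so $\mathcal T(U)\cap A'=A'(U)$.

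Every ideal $\mathfrak J$ of~$\mathcal T$ is of this form. The ideal $I=\mathfrak J\cap A'$ contains $\langle\mathcal E,I\mathcal E\rangle$ by the Toeplitz relations, so $I=A'(U)$ for some~$U$. A faithful representation of $\mathcal T/\mathfrak J$ on~$\mathcal H$ gives a Toeplitz representation $(t,\pi)$ of $\mathcal E/\mathcal EI$ with $\pi$ faithful. Its summands give infinitely many mutually orthogonal invariant subspaces isomorphic to $(\mathcal E_0/\mathcal E_0I)\otimes_\pi\mathcal H$, and $A'/I$ acts faithfully on each. By~(c), $\mathfrak J=\mathcal T(U)$.

Thus $U\mapsto\mathcal T(U)$ is an isomorphism onto the ideal lattice, and it identifies $\Prim(\mathcal T)$ with~$X$. By~(b), $\mathcal T$ is nuclear, and the maps $A'\to\mathcal T$ and $A'/A'(U)\to\mathcal T/\mathcal T(U)$ are $\KK$-equivalences. Hence so is $A'(U)\to\mathcal T(U)$, and $\mathcal T(U)$ lies in~$\RS$. Take $\hat A=\mathcal T\otimes\Cuntz_\infty\otimes\mathbb K$.
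\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:class}}]
Assume (i). Then $X$ is of type~\Ainf, and $\mathcal C(X)$ is contained in $\Boot(X)$. By the proof of Theorem~\ref{thm:main}, each isomorphism of filtrated $\K$-theory lifts to a $\KK(X)$-equivalence. Kirchberg's theorem gives~(iii), and (iii) implies~(ii).

Suppose that $X$ is of type~\Ainf. If $U_x$ were not a neighbourhood of~$x$, then first countability would give a sequence outside~$U_x$ converging to~$x$. So $X=X^a$. The sets $U_x$ belong to every basis, so $X$ is countable, and (i) holds.

It remains to refute (ii) when $X$ is not of type~\Ainf. Take $A$ and~$B$ from Proposition~\ref{pro:test}, and let $(y_j)$ enumerate the union of their supports. Choose distinct primes $\ell_j\ne p$ and commutative algebras~$M_j$ with total $\K$-theory $\Z/\ell_j$. Add $\bigoplus_ji_{y_j}M_j$ to both $A$ and~$B$. This preserves the isomorphism $\FK(A)\cong\FK(B)$ and does not change~$\Kp$. Now $\K_*(A(U))$ has $\ell_j$-torsion if and only if $y_j\in U$, and likewise for~$B$.

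The algebras $\hat A$ and~$\hat B$ of Proposition~\ref{pro:tight} have isomorphic filtrated $\K$-theory. Suppose that there is a $^*$-isomorphism $\hat A\to\hat B$, equivariant or not. It maps $\hat A(U)$ onto $\hat B(\theta U)$ for a homeomorphism~$\theta$ of~$X$. Comparing torsion shows that $U$ and $\theta U$ contain the same points~$y_j$. So $B(\theta U)=B(U)$ for all open~$U$. The isomorphism therefore induces $\Kp(A)\cong\Kp(B)$, a contradiction.
\end{proof}

\end{document}
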